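\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, hyperref}

\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}

\newcommand{\MK}{M_{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\T}{(T(t))_{t\ge 0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Optimality of the quantified Ingham-Karamata theorem]{An elementary proof of optimality in the quantified Ingham-Karamata theorem for operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debruyne and Seifert showed that the decay rate in the quantified Ingham-Karamata theorem for $C_0$-semigroups cannot be improved, subject to a regularity condition and a growth restriction. We give a short proof of their theorem which needs neither assumption and yields a lower bound at all large times. The generator is an explicit direct sum of Jordan blocks, and the estimates use only the geometric series and the variance of the Poisson distribution.
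\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Quantified Tauberian theorems convert resolvent estimates into rates of decay for operator semigroups, and they have become a standard tool in the study of damped waves; see \cite{BaBoTo16, BaChTo16, BD08, BT10}. We are concerned with the following descendant of the theorem of Ingham and Karamata \cite{Ing35, Ka34}. It is due to Stahn \cite{Sta18}, and we use the version given in \cite{DebSei19b}. For continuous non-decreasing functions $M,K\colon\RR_+\to(0,\infty)$ write
$$\Omega_M=\left\{\lambda\in\CC:\R\lambda>-\frac{1}{M(|{\I\lambda}|)}\right\}$$
and $\MK(s)=M(s)\log\big((1+s)(1+K(s))\big)$, $s\ge0$. The function $\MK$ is continuous and increases strictly to infinity, so $\MK\inv(t)$ is defined for all large $t$.

\begin{thm}\label{thm:MK}
Let $M,K$ be as above, with $K(s)=O(\exp(\exp((sM(s))^{1-\ep})))$ as $s\to\infty$ for some $\ep\in(0,1)$. If the generator $A$ of a bounded $C_0$-semigroup $\T$ on a complex Banach space satisfies
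\begin{equation}\label{eq:K_bound}
\Omega_{\delta M}\subset\rho(A)\qquad\text{and}\qquad
\sup_{\lambda\in\Omega_{\delta M}}\frac{\|R(\lambda,A)\|}{K(|{\I\lambda}|)}<\infty
\end{equation}
for some $\delta>1$, then for some $c>0$
\begin{equation}\label{eq:rate}
\|T(t)A\inv\|=O\big(\MK\inv(ct)\inv\big),\quad t\to\infty.
\end{equation}
\end{thm}

The case $M=K$ is the theorem of Batty and Duyckaerts \cite{BD08}, and there \eqref{eq:K_bound} may be replaced by the conditions $i\RR\subset\rho(A)$ and $\|R(is,A)\|=O(K(|s|))$. Since \eqref{eq:K_bound} implies these conditions whatever $M$ is, the range of interest is $K\ge M$.

On Hilbert spaces the rate \eqref{eq:rate} can often be improved \cite{BaChTo16, BT10, RoSeSt19}. Borichev and Tomilov \cite{BT10} proved that on Banach spaces it is sharp for polynomial resolvent growth. Their method, which rests on a carefully designed complex measure, was extended in \cite{BaBoTo16, Sta18}. Debruyne and Seifert \cite{DebSei19a} replaced the measure by an open mapping argument, and then obtained the following general result \cite[Theorem~3.1]{DebSei19b}. Suppose that $\MK(s)=O(e^{\alpha s})$ for some $\alpha>0$, and that both $F=M$ and $F=K$ satisfy $F(s)\ge cF(s+c/F(s))$, $s\ge0$, for some $c\in(0,1)$. Then there is a bounded $C_0$-semigroup which satisfies \eqref{eq:K_bound} for some $\delta>1$ and for which
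\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}\MK\inv(t)\|T(t)A\inv\|>0.
\end{equation}
Here $K\ge M$ is understood; see \cite[Section~1 and Remark~3.2]{DebSei19b}. The statement is false without some condition of this kind, as we explain in Remark~\ref{rem}.

The proof in \cite{DebSei19b} starts from a sequence of functions whose Fourier transforms vanish to high order at the origin and stay bounded on shrinking strips. A lemma from \cite{DebSei19a} and the open mapping theorem then give an optimality result for scalar functions. This is transferred to semigroups by means of the function space of \cite{BT10}, on which the boundedness of the shift and the resolvent estimate require separate arguments. More recent work follows the same lines. Debruyne \cite{Deb24} uses the same test functions and the open mapping theorem to relax the growth restriction in the scalar result, and Callewaert, Neyt and Vindas \cite{CaNeVi25} adapt the function space to generators with empty spectrum.

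Our purpose is to prove the theorem of Debruyne and Seifert directly, without any of these steps. In Section~\ref{sec:prelim} we estimate the exponential and the resolvent of one Jordan block in a suitable norm. In Section~\ref{sec:sg} we take a direct sum of such blocks and obtain Theorem~\ref{thm:sg}. This contains their theorem, drops the regularity and growth assumptions, and replaces the upper limit in \eqref{eq:limsup} by a lower limit. Corollary~\ref{cor} adds that \eqref{eq:limsup} can be achieved by one semigroup satisfying \eqref{eq:K_bound} for every $\delta>1$.

The construction combines two classical examples. Direct sums of Jordan blocks translated in the imaginary direction go back to Zabczyk \cite{Zab75}; see \cite[Example~4.20]{RoVe18} for a use in connection with resolvent growth. Our norm is a discrete form of that of Greiner, Voigt and Wolff \cite{GrVoWo81}, who considered translations on the intersection of $C_0(\RR_+)$ with an exponentially weighted $L^1$-space. From \cite{BT10, DebSei19a, DebSei19b} we keep the idea of testing a shift on an oscillating bump located at time $t$, with low and high frequencies treated separately. Profiles of the form $u^ke^{-u}/k!$ also occur in \cite{BT10}. What makes the present proof short is the use of the difference operator $s^2(S-I)$, where $S$ is a discrete shift, in place of a derivative. Its resolvent is automatically small away from the disc $|\lambda+s^2|\le s^2$, and this disc meets a fixed vertical strip in a set of height $O(s)$. A translation by a multiple of $is$ therefore takes care of all frequencies up to $s$.

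We write $\RR_+=[0,\infty)$, $\rho(A)$ for the resolvent set of $A$, and $R(\lambda,A)=(\lambda-A)\inv$. The notation $x\lesssim y$ means that $x\le Cy$ with $C$ depending at most on $M$, $K$ and $\delta$. The basic facts about semigroups that we use can be found in \cite{ABHN11}.

\section{Preliminary results}\label{sec:prelim}

The first lemma provides the blocks. In its application $s$ is a frequency and $t$ is the corresponding time $\MK(s)$.

\begin{lem}\label{lem:block}
Let $0<a\le b$, $s\ge b+1$ and $t\ge1$. There is an operator $B$ on a finite-dimensional complex Banach space, with spectrum in $\{\lambda\in\CC:\R\lambda<-b\}$, which has the following properties.
\begin{enumerate}
\item[\textup{1.}]
\begin{enumerate}
\item[\textup{(a)}] $\|e^{uB}\|\le1$ for all $u\ge0$.
\item[\textup{(b)}] $\|e^{tB}B\inv\|\ge((2b+7)s)\inv$.
\end{enumerate}
\item[\textup{2.}]
\begin{enumerate}
\item[\textup{(a)}] If $\R\lambda\ge-b$ and $|{\I\lambda}|\le s$, then $\|R(\lambda,B)\|\le1$.
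\item[\textup{(b)}] If $\R\lambda>-a$, then
$$\|R(\lambda,B)\|\le\max\left\{\frac1{a+\R\lambda},\ \frac{6\sqrt t}{s}\exp\left(\frac{s+3}{s-1}\,at\right)\right\}.$$
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Put $w=s\sqrt t$, $N=\lceil w^2+2w\rceil$ and $q=1-a/s^2\in(0,1)$. Let $E$ be the space of complex sequences $x=(x_j)_{j\ge0}$ such that $x_j=0$ for $j\ge N$, with the norm
$$\|x\|=\max\{\|x\|_\infty,p(x)\},\qquad p(x)=\frac1{6w}\sum_{j=0}^{N-1}q^{N-1-j}|x_j|.$$
The shift $(Sx)_j=x_{j+1}$ is nilpotent, and it satisfies $\|Sx\|_\infty\le\|x\|_\infty$ and $p(Sx)\le q\,p(x)$. In particular $\|S\|\le1$. We take
$$B=s^2(S-I)+i(b+3)sI,$$
whose only eigenvalue has real part $-s^2<-b$. Property 1.(a) holds because $\|e^{uB}\|\le e^{-us^2}e^{us^2\|S\|}\le1$.

For 1.(b) define $x\in E$ by $x_j=\max\{2w-|j-w^2|,0\}$. The Poisson distribution $\pi_k=e^{-w^2}w^{2k}/k!$, $k\ge0$, has mean and variance $w^2=s^2t$. Expanding the exponential and using the Cauchy-Schwarz inequality, we get
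$$\|e^{tB}x\|\ge|(e^{tB}x)_0|=\sum_{k\ge0}\pi_kx_k\ge 2w-\sum_{k\ge0}\pi_k|k-w^2|\ge w.$$
The entry $(Bx)_j$ vanishes unless $w^2-2w-1<j<w^2+2w$. Thus $Bx$ has at most $4w+2\le6w$ non-zero entries, and so $p(Bx)\le\|Bx\|_\infty$. As $|x_{j+1}-x_j|\le1$, $|x_j|\le2w$ and $s\le w$, we find that
$$\|Bx\|=\|Bx\|_\infty\le s^2+2(b+3)sw\le(2b+7)sw.$$
Now 1.(b) follows from $\|e^{tB}x\|\le\|e^{tB}B\inv\|\|Bx\|$.

For the resolvent estimates let $\R\lambda\ge-b$ and put $z=\lambda+s^2-i(b+3)s$. Then
\begin{equation}\label{eq:Neumann}
R(\lambda,B)=(z-s^2S)\inv=\sum_{k=0}^{N-1}\frac{s^{2k}}{z^{k+1}}S^k.
\end{equation}
If $|{\I\lambda}|\le s$, then
$$|z|^2\ge(s^2-b)^2+(b+2)^2s^2\ge s^4+4s^2\ge(s^2+1)^2.$$
Hence $\|R(\lambda,B)\|\le(|z|-s^2)\inv\le1$, which is 2.(a).

Finally let $\R\lambda>-a$, so that $|z|-qs^2\ge a+\R\lambda>0$, and let $y\in E$. Since $p(S^ky)\le q^kp(y)$, formula \eqref{eq:Neumann} gives
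$$p(R(\lambda,B)y)\le\frac{p(y)}{|z|-qs^2}\le\frac{p(y)}{a+\R\lambda}.$$
It also gives, for every $j\ge0$,
$$|(R(\lambda,B)y)_j|\le\frac1{s^2}\sum_{k\ge0}\frac{|y_{j+k}|}{q^{k+1}}\le\frac1{s^2}\sum_{k\ge0}\frac{|y_k|}{q^{k+1}}=\frac{6\sqrt t}{s}\,q^{-N}p(y).$$
These two estimates prove 2.(b), because $N\le w^2+3w\le s(s+3)t$ and $\log q\inv\le a/(s^2-a)\le a/(s(s-1))$.
\end{proof}

The blocks are assembled by means of the following standard fact.

\begin{lem}\label{lem:sum}
Let $(B_n)$ be a sequence of operators generating contraction semigroups on finite-dimensional Banach spaces $E_n$, and let $X$ be the $\ell^2$-sum of these spaces. Then $X$ is reflexive and $T(t)=\bigoplus_n e^{tB_n}$ defines a $C_0$-semigroup of contractions on $X$. Let $A$ be its generator. If $\lambda\in\bigcap_n\rho(B_n)$ and $\sup_n\|R(\lambda,B_n)\|<\infty$, then $\lambda\in\rho(A)$ and $R(\lambda,A)=\bigoplus_nR(\lambda,B_n)$.
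\end{lem}

\begin{proof}
An $\ell^2$-sum of reflexive spaces is reflexive. The operators $T(t)$ are contractions, and strong continuity extends by density from the finitely supported vectors. Taking Laplace transforms gives $R(1,A)=\bigoplus_nR(1,B_n)$. Hence $Ax=(B_nx_n)$, with domain $\{x\in X:(B_nx_n)\in X\}$, and $\bigoplus_nR(\lambda,B_n)$ is the inverse of $\lambda-A$ whenever it is bounded.
\end{proof}

\section{Sharpness of the decay rate for operator semigroups}\label{sec:sg}

We can now prove the main result. Taking $\delta=3$, say, one recovers \cite[Theorem~3.1]{DebSei19b}.

\begin{thm}\label{thm:sg}
Let $M,K\colon\RR_+\to(0,\infty)$ be continuous and non-decreasing, with $M(s)=O(K(s))$ as $s\to\infty$. Then there is a $C_0$-semigroup of contractions $\T$ on a reflexive complex Banach space whose generator $A$ satisfies \eqref{eq:K_bound} for every $\delta>2$, and for which
$$\liminf_{t\to\infty}\MK\inv(t)\|T(t)A\inv\|>0.$$
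\end{thm}

\begin{proof}
Let $b=1/M(0)$, and for integers $n\ge1$ put
$$P_n=(1+n)(1+K(n)),\qquad t_n=\MK(n),\qquad\theta_n=\frac{n-1}{n+3}\left(1-\frac{\log t_n}{2\log P_n}\right).$$
Both $P_n$ and $t_n$ tend to infinity, and $t_n=M(n)\log P_n\lesssim P_n\log P_n$. Therefore
\begin{equation}\label{eq:theta}
\liminf_{n\to\infty}\theta_n\ge\tfrac12.
\end{equation}
Choose an integer $n_0\ge b+1$ such that $t_n\ge1$ and $0<\theta_n<1$ for $n\ge n_0$. For these $n$ let $B_n$ be the operator of Lemma~\ref{lem:block} with $s=n$, $t=t_n$ and $a=a_n=\theta_n/M(n)$. The number $\theta_n$ has been chosen so that
\begin{equation}\label{eq:choice}
\frac{6\sqrt{t_n}}{n}\exp\left(\frac{n+3}{n-1}\,a_nt_n\right)=\frac{6P_n}{n}\lesssim K(n).
\end{equation}
Let $\T$ and $A$ be obtained from $(B_n)_{n\ge n_0}$ as in Lemma~\ref{lem:sum}.

Fix $\delta>2$, and note that $\Omega_{\delta M}$ lies in the half-plane $\R\lambda\ge-b$. By Lemma~\ref{lem:sum}, condition \eqref{eq:K_bound} will follow if we show that
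\begin{equation}\label{eq:goal}
\|R(\lambda,B_n)\|\lesssim K(|{\I\lambda}|),\quad\lambda\in\Omega_{\delta M},\ n\ge n_0.
\end{equation}
The resolvent of any single $B_n$ is bounded on this half-plane, and $K\ge K(0)>0$, so we may ignore finitely many $n$. By \eqref{eq:theta} we may thus assume that $\theta_n\ge\delta\inv+\eta$ for a fixed $\eta>0$. If $|{\I\lambda}|\le n$, then \eqref{eq:goal} follows from property 2.(a). If $|{\I\lambda}|>n$, then $\R\lambda>-1/(\delta M(n))$, and so $a_n+\R\lambda>\eta/M(n)$. Property 2.(b) and \eqref{eq:choice} now give
$$\|R(\lambda,B_n)\|\lesssim M(n)+K(n)\lesssim K(n)\le K(|{\I\lambda}|).$$
This proves \eqref{eq:goal}.

In particular $A\inv=\bigoplus_nB_n\inv$, and property 1.(b) yields
\begin{equation}\label{eq:lower}
\|T(t_n)A\inv\|\ge\|e^{t_nB_n}B_n\inv\|\ge\frac1{(2b+7)n},\quad n\ge n_0.
\end{equation}
If $n\ge n_0$ and $t_{n-1}\le t\le t_n$, then $\MK\inv(t)\ge n-1$, while $\|T(t)A\inv\|\ge\|T(t_n)A\inv\|$ by contractivity. The lower limit in the statement is therefore at least $1/(2b+7)$.
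\end{proof}

The value of $\delta$ matters when $\MK$ grows slowly. It is observed in \cite[Remark~3.2]{DebSei19b} that every $\delta>1$ is admissible if $M$ is sufficiently well behaved. Our construction gives this without any further assumption.

\begin{cor}\label{cor}
Let $M$ and $K$ be as in Theorem~\ref{thm:sg}. Then there is a $C_0$-semigroup of contractions on a reflexive complex Banach space which satisfies \eqref{eq:limsup} and whose generator satisfies \eqref{eq:K_bound} for every $\delta>1$.
\end{cor}

\begin{proof}
We use the notation of the preceding proof. If $\theta_n\to1$ along a subsequence, form the direct sum over this subsequence only. The proof of \eqref{eq:goal} then applies to every $\delta>1$, and \eqref{eq:lower} gives \eqref{eq:limsup}.

Otherwise $\limsup_{n\to\infty}\theta_n<1$, so there is $\ep>0$ such that $t_n\ge P_n^\ep\ge n^\ep$ for all large $n$. Thus $\MK\inv(t)=O(t^{1/\ep})$. It follows that
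$$\limsup_{t\to\infty}\frac{\MK\inv(t)}{\MK\inv(2t)}>0,$$
since otherwise $\MK\inv(2^k)$ would grow faster than every geometric sequence. Now apply Theorem~\ref{thm:sg} to $M/2$ and $K$. The resulting semigroup satisfies \eqref{eq:K_bound}, with the original function $M$, for every $\delta>1$, and $\MK\inv(2t)\|T(t)A\inv\|$ is bounded away from zero for large $t$. Hence \eqref{eq:limsup} holds.
\end{proof}

\begin{rem}\label{rem}
The relation $K\ge M$ is not repeated in the statement of \cite[Theorem~3.1]{DebSei19b}, but it cannot simply be omitted. The functions $M(s)=1+s$ and $K(s)=1$ satisfy the other hypotheses. For them \eqref{eq:K_bound} makes the resolvent bounded on $i\RR$, so $\|T(t)A\inv\|$ decays exponentially by the Batty-Duyckaerts theorem. Since $\MK\inv(t)=O(t)$, this rules out \eqref{eq:limsup}.

In fact our construction covers every pair of continuous non-decreasing functions $M,K$ for which some bounded semigroup satisfies \eqref{eq:limsup} and, for some $\delta>1$, \eqref{eq:K_bound}. If $M/K$ is bounded along a sequence $s_n\to\infty$, replace the frequencies $n$ by $s_n$ in the proofs of \eqref{eq:goal} and \eqref{eq:lower}. If there is no such sequence, then $K\lesssim M$. The Batty-Duyckaerts theorem, applied to the given semigroup, shows that $\limsup_{t\to\infty}\MK\inv(t)/K_K\inv(ct)>0$ for some $c>0$. The semigroup which Theorem~\ref{thm:sg} provides for the pair $K/c$, $K$ therefore satisfies \eqref{eq:limsup}. It also satisfies \eqref{eq:K_bound} as soon as $\delta M\ge3K/c$.
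\end{rem}

\end{document}
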